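\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\bS{\mathbb S}
\newcommand\dd{\mathrm d}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf 1}
\newcommand\HH{\mathrm H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\qloc}{Qloc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ev}{ev}

\title{Quasilocal Poincar\'e duality on $S^1$ and the square of a step function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of the circle is a commutative Frobenius algebra whose comultiplication has degree one. One can try to realize this structure on differential forms, up to coherent homotopy, by operations supported arbitrarily near the diagonal. Johnson-Freyd proved that this is possible, essentially uniquely, if operations are composed only along trees, and impossible if they are composed along all connected directed acyclic graphs.

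We give a short proof of the impossibility. Locally, the diagonal class has an antisymmetric primitive, which is a smoothed step from $-\frac12$ to $\frac12$. Five homotopies would force a corrected square of this step to equal both $\frac14$ and $0$. The argument needs no Koszul duality, no obstruction theory, and no formula for any operation. We also reprove the tree-level theorem, by a truncation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: How local can Poincar\'e duality be?}

Let $S^1=\bR/\bZ$, let $\Omega$ be its smooth de Rham complex, and let $H$ be the cohomology of $\Omega$. A basis of $H$ is given by the constant function $\one$ and the class $\omega$ of $\dd x$. Poincar\'e duality turns the cup product into a comultiplication of degree one,
\begin{equation}\label{eqn.comult}
 \one\mapsto \omega\otimes\one-\one\otimes\omega,\qquad \omega\mapsto\omega\otimes\omega,
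\end{equation}
and the two operations make $H$ a one-shifted commutative Frobenius algebra. Does this structure come from a homotopy Frobenius structure on $\Omega$? Homotopy transfer always supplies one, but its operations move forms all around the circle. The question acquires geometric content when the operations are required to move forms only a little. Johnson-Freyd \cite{JF} formulated this requirement as follows.

Tensor products are completed, so that $\Omega^{\otimes m}=\Omega^\bullet((S^1)^m)$. Write $\End(\Omega)(m,n)$ for the complex of continuous linear maps $\Omega^{\otimes m}\to\Omega^{\otimes n}$. Each such map has a Schwartz kernel: a form on $(S^1)^{m+n}$ that is distributional in the $m$ input coordinates and smooth in the $n$ output coordinates.

\begin{definition}
An operation has \emph{width at most $r$} if, at every point in the support of its kernel, the $m+n$ coordinates are pairwise at distance at most $r$. A smooth form $f(\epsilon)+\dd\epsilon\,g(\epsilon)$ on $\bR_{>0}$ with values in $\End(\Omega)(m,n)$ is \emph{quasilocal} if the widths of $f(\epsilon)$ and $g(\epsilon)$ tend to $0$ as $\epsilon\to0$. These forms make up a complex $\qloc(m,n)$.
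\end{definition}

As $S^1$ is compact, this agrees with \cite[Definition~1.1]{JF}, which uses neighborhoods of the diagonal. The width of a connected composite is at most the sum of the widths of its factors. So $\qloc$ is a properad, and in particular a dioperad; these terms are recalled in Section~\ref{section.prelim}. Restriction to a point $\epsilon$ is a homomorphism
$$\ev_\epsilon:\qloc\to\End(\Omega).$$
If $f+\dd\epsilon\,g$ is closed, integrating $g$ gives a homotopy between any two values of $f$. The operation that $f(\epsilon)$ induces on $H$ is therefore independent of $\epsilon$.

\begin{definition}
Let $\Frob_1$ be the dioperad or properad of one-shifted commutative Frobenius algebras without unit or counit, and let $\pi:P\to\Frob_1$ be a cofibrant replacement. A \emph{quasilocal lift} of the Frobenius structure on $H$ is a homomorphism $P\to\qloc$ under which every cocycle $p\in P$ induces the operation $\pi(p)$ on $H$.
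\end{definition}

The following two theorems are due to Johnson-Freyd \cite[Theorems~1 and~2]{JF}.

\begin{theorem}\label{thm.di}
In the category of dioperads, the space of quasilocal lifts of the Frobenius structure on $H$ is contractible. In particular, it is nonempty.
\end{theorem}

\begin{theorem}\label{thm.pr}
In the category of properads, the Frobenius structure on $H$ has no quasilocal lift.
\end{theorem}

Theorem~\ref{thm.pr} is the central result of \cite{JF} and our main concern. The proof there shows that $\Frob_1$ is Koszul and works out its resolution as far as a generator of genus two. It then uses the cohomology of $\qloc$ to show that no choices matter, makes explicit choices, and integrates to find the obstruction $-\frac1{12}$.

Our proof uses none of these steps. To see the idea, pretend that the wedge product $\mu$ and a comultiplication $\Delta$ of small width satisfy the Frobenius axioms strictly. On a small square centered on the diagonal of $S^1\times S^1$, write $\Delta\one=\dd s$ with $s(x,y)=-s(y,x)$. Then $s=\pm\frac12$ away from the diagonal, whereas $\mu s$, the restriction of $s$ to the diagonal, is zero. The Frobenius axiom gives
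$$\dd(s^2)=2\,(\Delta\one)\wedge s=2\,\Delta(\mu s)=0 .$$
So $s^2$ is a constant that takes both values $\frac14$ and $0$. We will correct this computation by homotopies. All we need to know about the resolution is that the kernel of $\pi$ is an acyclic ideal.

Section~\ref{section.prelim} fixes conventions and computes the cohomology of $\qloc$, which is needed only for the proof of Theorem~\ref{thm.di} in Section~\ref{section.di}. Section~\ref{section.pr} contains the whole proof of Theorem~\ref{thm.pr}, and can be read directly after Definition~\ref{defn.frob}. Section~\ref{section.cell} applies the same proof to cellular cochains.

\begin{remark}
Versions of both theorems for chains on $\bR$ appeared in \cite{JFR}. The paper \cite{JFAKSZ} treats the tree-level problem on all oriented manifolds. It also leads to an indirect argument for Theorem~\ref{thm.pr}, through the nonexistence of wheel-free universal deformation quantization \cite{Dito,Willwacher}. In dimensions at least two, Naef and Willwacher \cite{NW} have recently used configuration spaces to construct natural homotopy Frobenius structures on the cohomology of parallelized manifolds. They do not treat dimension one.

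Several of our ingredients are borrowed. The conflict between the Leibniz rule and the powers of a step function is folklore around Schwartz's theorem on multiplying distributions \cite{Schwartz}. Adjoining a primitive of the diagonal class is the basic step in algebraic models of configuration spaces such as \cite{LS}, on which \cite{NW} builds. The truncation in Section~\ref{section.di} is the usual proof that an algebra with cohomology in a single degree is formal. Proposition~\ref{prop.H} is essentially in \cite[Section~2]{JF}. Our contribution is the argument of Section~\ref{section.pr}. It does not compute the number $-\frac1{12}$, which Theorem~\ref{thm.pr} does not require.
\end{remark}

\section{The (di/pr)operads \texorpdfstring{$\Frob_1$}{Frob1} and \texorpdfstring{$\qloc$}{Qloc}}\label{section.prelim}

We work with cochain complexes over $\bR$ and the Koszul sign rule. Juxtaposition denotes composition, with the rightmost factor applied first. Permutations, written in cycle notation, act on tensor factors.

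A \emph{properad} \cite{Vallette} consists of complexes $P(m,n)$ of operations with $m$ inputs and $n$ outputs, with actions of the symmetric groups $\bS_m$ and $\bS_n$. It has an associative, equivariant composition along each connected directed graph without directed cycles. A \emph{dioperad} \cite{Gan} has compositions only along trees. As in \cite{JF}, identity operations are not required. In both categories the weak equivalences are the quasiisomorphisms and the fibrations are the surjections; see \cite[Appendix~A]{MV}. In particular, a cofibrant replacement is a surjective quasiisomorphism.

\begin{definition}\label{defn.frob}
The complex $\Frob_1(m,n)$ is one-dimensional and placed in degree $n-1$ if $mn\geq2$, and is zero otherwise. Permutations of the inputs act trivially, and permutations of the outputs act by their sign. Composition along one edge takes basis vectors to a basis vector, up to sign, and composition along several edges is zero. Thus $\Frob_1$ is generated by a multiplication in $\Frob_1(2,1)$ and a comultiplication in $\Frob_1(1,2)$. These act on $H$ by the cup product and by~\eqref{eqn.comult}.
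\end{definition}

This action is faithful, since the basis vector of $\Frob_1(m,n)$ sends $\omega\otimes\one\otimes\dots\otimes\one$ to $\pm\omega^{\otimes n}$. We may therefore regard $\Frob_1$ as contained in $\End(H)$, which also fixes the signs.

\begin{proposition}\label{prop.H}
Let $mn\geq 2$. Then $\HH^k\qloc(m,n)=0$ for $k<n-1$, and the action on $H$ identifies $\HH^{n-1}\qloc(m,n)$ with $\Frob_1(m,n)$.
\end{proposition}

\begin{proof}
The families that vanish for all small $\epsilon$ form a subcomplex, which is contracted by $\int_0^\epsilon$. So we may pass to germs of families as $\epsilon\to0$. Write their kernels in coordinates $y,t_1,\dots,t_{m+n-1}$, where $y$ is the first output coordinate and the $t_i$ are the other coordinates minus $y$. Translations act smoothly on distributions, so the kernels are now the forms that are distributional in $m$ of the $t_i$ and smooth in the remaining variables. Quasilocality says that their supports shrink uniformly to $\{t_1=\dots=t_{m+n-1}=0\}$. For germs we may thus take each $t_i$ in $\bR$.

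We integrate out the $t_i$ one at a time, as in the Poincar\'e lemma with compact supports \cite[\S4]{BT}. Choose a smooth function $F$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $t=t_i$, put $\theta(t)=\dd\bigl(F(t/\epsilon)\bigr)$, the differential in both $t$ and $\epsilon$. Given $\kappa=\dd t\wedge\kappa_1+\kappa_0$, with $\kappa_0,\kappa_1$ free of $\dd t$, set
$$ p\kappa=\int_{-\infty}^{\infty}\kappa_1,\qquad j\kappa=\int_{-\infty}^{t}\kappa_1-F(t/\epsilon)\,p\kappa .$$
The integrals are in $t$; for distributions, $\int_{-\infty}^t$ is convolution with the Heaviside function. Then
$$ \dd p=-p\dd,\qquad p(\theta\wedge\lambda)=\lambda,\qquad (\dd j+j\dd)\kappa=\kappa-\theta\wedge p\kappa $$
for $\lambda$ a form in the other variables. If $\kappa$ is supported in $|t|\leq r$, then $j\kappa$ is supported in $|t|\leq\max(r,\epsilon)$, and supports in the other variables do not grow. Hence $p$ is a homotopy equivalence, of degree $-1$, to the analogous complex without $t$.

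After $m+n-1$ steps we reach germs of smooth forms in $(\epsilon,y)$, whose cohomology is $H$. An operation of degree $k$ has a kernel of degree $k+m$, so $\HH^k\qloc(m,n)\cong H^{k-n+1}$. This is zero for $k<n-1$ and one-dimensional for $k=n-1$.

Finally, the wedge product and the operation $a\mapsto\theta(x-y)\wedge a(y)$ are closed quasilocal germs. They induce the two generators of $\Frob_1$, because for small $\epsilon$ the form $\theta(x-y)$ on $S^1\times S^1$ has class $\omega\otimes\one-\one\otimes\omega$. Composing them shows that the image of the line $\HH^{n-1}\qloc(m,n)$ in $\End(H)(m,n)$ contains the line $\Frob_1(m,n)$.
\end{proof}

\section{A truncation and a proof of Theorem \texorpdfstring{\ref{thm.di}}{1}}\label{section.di}

For a finite simplicial set $X$, let $A(X)$ be the algebra of polynomial de Rham forms on $X$. Restriction $A(\triangle^k)\to A(\partial\triangle^k)$ from a simplex to its boundary is surjective \cite[\S10]{FHT}. The \emph{space of quasilocal lifts} is the simplicial set $L$ whose $k$-simplices are the homomorphisms $P\to\qloc\otimes A(\triangle^k)$ that restrict to a lift at every vertex. It is a union of components of a derived mapping space, so its homotopy type does not depend on the cofibrant replacement $P$; see \cite[\S5.4]{Hovey}.

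For a dioperad $R$, define $\tau R\subseteq R$ as follows. If $mn\geq2$, then $\tau R(m,n)$ is spanned by the elements of degree less than $n-1$ and the cocycles of degree $n-1$. Otherwise $\tau R(m,n)=0$. The quantity $n-1$ is additive under composition along one edge, so $\tau R$ is a subdioperad.

\begin{proof}[Proof of Theorem~\ref{thm.di}]
We first choose $P$ with $P=\tau P$. Start from the free dioperad on a multiplication and a comultiplication, which surjects onto $\Frob_1$. For each homogeneous cocycle in the kernel, freely adjoin a primitive and map it to zero. Repeating this countably many times gives a cofibrant replacement. Each new generator has lower degree than an existing element of the same arity, so $P=\tau P$. Consequently every homomorphism $P\to R$ lands in $\tau R$.

By Proposition~\ref{prop.H} and the K\"unneth formula, taking cohomology classes in degree $n-1$ gives a surjective quasiisomorphism
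$$\tau\bigl(\qloc\otimes A(X)\bigr)\longrightarrow\Frob_1\otimes\,\HH^0(X).$$
Let $R_X\to\Frob_1$ be its pullback along $\id\otimes1:\Frob_1\to\Frob_1\otimes\,\HH^0(X)$. This is again a surjective quasiisomorphism, and $R_\emptyset=\Frob_1$. By construction, maps $X\to L$ are the same as homomorphisms $P\to R_X$ covering $\pi$.

The restriction $R_{\triangle^k}\to R_{\partial\triangle^k}$ commutes with the maps to $\Frob_1$, so it is a quasiisomorphism. It is also surjective. Indeed, it suffices to check this on the kernels of the maps to $\Frob_1$. For $mn\geq2$ the kernel is spanned by the elements of $\qloc(m,n)\otimes A(X)$ of degree less than $n-1$ and the coboundaries of degree $n-1$, and these all extend from $\partial\triangle^k$ to $\triangle^k$.

Since $P$ is cofibrant, every homomorphism $P\to R_{\partial\triangle^k}$ lifts to $R_{\triangle^k}$. Thus every map $\partial\triangle^k\to L$ extends over $\triangle^k$, for all $k\geq0$, and $L$ is contractible.
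\end{proof}

\section{A step function and a proof of Theorem \texorpdfstring{\ref{thm.pr}}{2}}\label{section.pr}

Let $\pi:P\to\Frob_1$ be any surjective quasiisomorphism of properads. Its kernel $K$ is an acyclic ideal. Choose cocycles $\mu\in P(2,1)^0$ and $\Delta\in P(1,2)^1$ that map to the multiplication and the comultiplication. After antisymmetrizing, we may assume that $(12)\Delta=-\Delta$.

Let $G\subset\bS_4$ be the group of order eight that preserves the partition $\{\{1,2\},\{3,4\}\}$. It is generated by $(12)$, $(34)$ and $(13)(24)$. We use the abbreviations
\begin{align*}
 e&=\tfrac18\textstyle\sum_{g\in G}\sgn(g)\,g, & \nu&=(\mu\otimes\mu)(23),\\
 \alpha&=2e\,(\Delta\otimes\id\otimes\id), & \beta&=\tfrac12(\id\otimes\Delta)\bigl(\id+(12)\bigr).
\end{align*}
Here $\nu$ is the product that $\mu$ induces on a tensor square. These four expressions are disconnected, so they live in the PROP generated by $P$, but their connected composites with one another and with elements of $P$ lie in $P$. All four are closed. Since $eg=\sgn(g)e$ for $g\in G$, we have
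\begin{equation}\label{eqn.identities}
 e\,(12)=-e,\qquad \alpha\,(23)=-\alpha,\qquad e\alpha=\alpha,\qquad \alpha\beta=0 .
\end{equation}
The last identity holds because $\Delta$ is odd:
$$\alpha\beta=e\,(\Delta\otimes\Delta)\bigl(\id+(12)\bigr)=e\,\bigl(\id-(13)(24)\bigr)(\Delta\otimes\Delta)=0.$$

\begin{lemma}\label{lemma.five}
There are elements $h_i\in K(i+2,2)$ of degree $0$, for $i=0,1$, and elements $k_i\in K(i+2,1)$ of degree $-1$, for $i=0,1,2$, such that
\begin{gather}
 \dd h_1=\nu\alpha,\qquad \dd h_0=h_1\beta,\label{eqn.h}\\
 \dd k_2=\mu\nu e,\qquad \dd k_1=k_2\alpha-\mu h_1,\qquad \dd k_0=k_1\beta+\mu h_0.\label{eqn.k}
\end{gather}
\end{lemma}

\begin{proof}
We solve the equations in the order written. As $K$ is acyclic, it suffices that each right-hand side be a cocycle in $K$.

All the composites are connected. In each term of $\nu\alpha$, the two outputs of $\Delta$ enter different copies of $\mu$. In every other composite, all strands lead to the leftmost factor.

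By~\eqref{eqn.identities}, each of $\nu\alpha$ and $\mu\nu e$ changes sign under a transposition of its inputs. Such transpositions act trivially on $\Frob_1$, so both elements lie in $K$. They are closed because their factors are. Each term in the other three right-hand sides has a factor in $K$, and
\begin{gather*}
 \dd(h_1\beta)=\nu\alpha\beta=0,\qquad
 \dd(k_2\alpha-\mu h_1)=\mu\nu e\alpha-\mu\nu\alpha=0,\\
 \dd(k_1\beta+\mu h_0)=k_2\alpha\beta-\mu h_1\beta+\mu h_1\beta=0.\qedhere
\end{gather*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pr}]
Suppose that $P\to\qloc$ is a quasilocal lift, and put $r=\frac1{20}$. Compose with $\ev_\epsilon$, for $\epsilon$ so small that the seven elements
\begin{equation}\label{eqn.seven}
 \mu,\ \Delta,\ h_0,\ h_1,\ k_0,\ k_1,\ k_2
\end{equation}
act on $\Omega$ with width at most $r$. We use the same letters for the resulting operators. They induce the given structure on $H$, so $\mu(\one\otimes\one)=\one$, and the closed form $\Delta\one$ has class $\omega\otimes\one-\one\otimes\omega$.

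Let $I=(-4r,4r)$ and $J=(-3r,3r)$, viewed as arcs in $S^1$. For each of the seven operators, and also for $\nu$, every input coordinate lies within $r$ of some output coordinate on the support of the kernel. So the output of such an operator on $J^n$ depends only on its input on $I^m$.

\smallskip\noindent\emph{The step function.}
Take a primitive of $\Delta\one$ on a square slightly larger than $I^2$, cut it off outside $I^2$, and antisymmetrize. As $\Delta\one$ is antisymmetric, this gives a smooth function $s$ on $S^1\times S^1$ with
$$s(x,y)=-s(y,x),\qquad \dd s=\Delta\one\ \text{ on }I^2 .$$
In $I^2$, the form $\Delta\one$ vanishes where $|x-y|>r$. So $s$ is a constant $c$ on the triangle $x-y>r$, and is $-c$ on the opposite triangle. The integral of $\Delta\one$ over $S^1\times\{0\}$ is $1$, whence $c=\frac12$.

Consider the functions $u_2=s\otimes s$, $u_1=\one\otimes s$ and $u_0=\one\otimes\one$. We have $eu_2=u_2$, $\alpha u_1=\Delta\one\otimes s+s\otimes\Delta\one$ and $\beta u_0=\one\otimes\Delta\one$. Therefore
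\begin{equation}\label{eqn.u}
 \dd u_2=\alpha u_1\ \text{ on }I^4,\qquad \dd u_1=\beta u_0\ \text{ on }I^3,\qquad \dd u_0=0 .
\end{equation}
The corrected square of $s$ is the following function on $S^1\times S^1$:
$$ z=\nu u_2-h_1u_1+h_0u_0 .$$
We compute $(\mu z)(0)$ in two ways.

\smallskip\noindent\emph{The value is $\frac14$.}
By~\eqref{eqn.h} and~\eqref{eqn.u}, on $J^2$ we have
$$\dd z=\nu\alpha u_1-(\nu\alpha u_1+h_1\beta u_0)+h_1\beta u_0=0 .$$
So $z$ is constant on $J^2$. Evaluate it at $(2r,-2r)$. The terms $h_1u_1$ and $h_0u_0$ vanish there, because the two coordinates are more than $r$ apart. The term $\nu(s\otimes s)$ depends only on $s$ near $[r,3r]\times[-3r,-r]$, where $s=\frac12$. As $\nu(\one^{\otimes4})=\one\otimes\one$, this term equals $\frac14$. Hence $z=\frac14$ on $J^2$. Since $(\mu z)(0)$ depends only on $z$ near $[-r,r]^2$, we get $(\mu z)(0)=\frac14$.

\smallskip\noindent\emph{The value is $0$.}
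Each $k_iu_i$ is a differential form of degree $-1$, and so is zero. By~\eqref{eqn.k} and~\eqref{eqn.u}, on $J$ we have
\begin{align*}
 0&=\dd(k_2u_2+k_1u_1+k_0u_0)\\
  &=(\mu\nu u_2-k_2\alpha u_1)+(k_2\alpha u_1-\mu h_1u_1-k_1\beta u_0)+(k_1\beta u_0+\mu h_0u_0)\\
  &=\mu z .
\end{align*}
This contradiction proves the theorem.
\end{proof}

\begin{remark}
The proof used neither the cofibrancy of $P$ nor more than one value of $\epsilon$. It shows that in every action of $P$ on $\Omega$ inducing the Frobenius structure on $H$, one of the seven operations~\eqref{eqn.seven} has width greater than $\frac1{20}$.

The two proofs also show where trees and graphs differ. The composite $h_1\beta$ joins two operations along two edges, so Lemma~\ref{lemma.five} cannot be stated for dioperads. Conversely, composing top-degree elements of $\tau\qloc$ along $k\geq2$ edges gives an operation with $n$ outputs and degree $n+k-2>n-1$, so the truncation argument does not apply to properads.
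\end{remark}

\section{Cellular cochains}\label{section.cell}

In \cite[Section~6]{JF} the obstruction is computed a second time, by separate calculations, for cellular cochains. Our argument carries over directly. Let $C$ be the real cellular cochain complex of $\bR/N\bZ$, with vertices at the integers. Say that an operation $C^{\otimes m}\to C^{\otimes n}$ has \emph{width at most $r$} if, for every nonzero matrix entry, the union of the $m+n$ closed cells indexing that entry has diameter at most $r$.

\begin{theorem}
Let $P\to\Frob_1$ be a surjective quasiisomorphism of properads, and let $r$ be a positive integer with $20r\leq N$. No action of $P$ on $C$ that induces the Frobenius structure on $H$ gives all seven elements~\eqref{eqn.seven} width at most $r$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm.pr} with the subcomplexes $I=[-4r,4r]$ and $J=[-3r,3r]$. Read ``function'' as ``function on vertices'' and ``integral'' as ``sum over edges.'' The primitive $s$ exists because $I^2$ is contractible, and we extend it by zero. As before, a closed $0$-cochain on a connected complex is constant, and there are no nonzero cochains of degree $-1$.
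\end{proof}

This is the analogue of \cite[Theorem~3]{JF}, with the elements~\eqref{eqn.seven} in place of the particular Koszul generators named there.

\end{document}
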